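# Even harmonics as an exact order parameter of Aubry–André localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Even harmonics have been proposed, on numerical grounds, as an optical signature of localization in the Aubry–André chain. Here we derive an exact form of this signature, for pulses of any strength and every irrational modulation. The even-in-field emission of an eigenstate is the product of an explicit function β of its energy and the force that pins it to the potential. For the many-electron ground state of a ring, this emission is exponentially small in the ring length when V < 2t₀, and obeys a closed limit law when V > 2t₀. Its modulus, averaged over fillings, tends to zero up to the critical point and to (1/2π)∫|β|dE, taken over the spectrum, beyond it. The onset is linear, and we determine its slope. With the Fermi level in a gap, as in the original proposal, the bulk harmonic spectrum is instead analytic across the transition.

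---

Interference in a disordered potential can confine a wave exponentially [1]. In the Aubry–André (AA) chain, with hopping $t_0$ and a quasiperiodic potential of strength $V$, localization sets in at $V=2t_0$ [2]. This transition has been proved for almost every frequency and phase [3], and observed with cold atoms [4].

Even harmonics are a natural probe of it, because inversion symmetry forbids them and charge localization can restore them [5]. Pattanayak, Jiménez-Galán, Ivanov and Dixit [6] simulated a 100-site AA chain with a filled valence band. They found that the ratio of even to odd harmonics rises steeply near $V=2t_0$.

High harmonic spectroscopy of quasiperiodic chains has since been developed further. Dziurawiec *et al.* [7] extracted multifractality and mobility edges from harmonic spectra, and Avetissian *et al.* [8] related the yield and cutoff to mobility edges. These results rest on simulations and approximate models. To our knowledge, no harmonic observable has been shown to become singular at the transition in large systems, and no critical law has been derived for one.

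In this work we obtain such an observable and its critical law, without expanding in the field or in the potential. We first treat single eigenstates, then the filled band, and finally partially filled rings.

Set $t_0=\hbar=e=1$, take unit lattice spacing, and write $\lambda=V/2t_0>0$ and $R=2+2\lambda$. The one-electron Hamiltonian is

$$H(t)=-e^{iA(t)}u-e^{-iA(t)}u^{-1}+\lambda(v+v^{-1}).\tag{1}$$

Here $u|j\rangle=|j-1\rangle$ and $v|j\rangle=e^{i(\alpha j+\theta)}|j\rangle$, with $\alpha=2\pi\sigma$ and $\sigma$ irrational. The vector potential $A$ is any continuous real function on $[0,T]$. We write $H$ for the field-free Hamiltonian and $\Sigma\subset[-R,R]$ for its spectrum on the infinite chain.

Let $J(t)=\partial H(t)/\partial A$ be the current and $O_A(t)=U^\dagger(t)J(t)U(t)$ its Heisenberg form. For a continuous window $w$, positive on $(0,T)$, the *even amplitude* at frequency $\Omega$ is the expectation value of

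$$\hat O=\int_0^T w(t)e^{i\Omega t}\,O^+(t)\,dt,\qquad O^+=\tfrac12(O_A+O_{-A}).\tag{2}$$

This is the coherent average over two pulses whose carrier-envelope phases differ by $\pi$. It contains all even orders in the field, which generate the even harmonics.

By a *ring* we mean $L$ sites with periodic boundary conditions and $\sigma$ replaced by reduced fractions $p/L\to\sigma$, as in Ref. [7]. We fix $\chi=L\theta\in(0,\pi)$, since the rings with $\chi=0,\pi$ are inversion symmetric. Constants $C,c>0$ do not depend on $L$.

We use four known facts.

- **(F1)** On a ring with constant $A=k$, the characteristic polynomial is $\Delta(z)-2(-1)^L\cos Lk-2\lambda^L\cos\chi$. The monic polynomial $\Delta$ is independent of $k$ and $\theta$ [9].
- **(F2)** The real set $\{|\Delta|\le2|\lambda^L-1|\}$ has measure $4|\lambda-1|$. The set $\{|\Delta|\le2+2\lambda^L\}$ converges to $\Sigma$ in the Hausdorff metric. (See Ref. [10], with Aubry duality for $\lambda>1$.)
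- **(F3)** $|\Sigma|=4|\lambda-1|$ for every irrational $\sigma$ [10–13].
- **(F4)** For $\lambda\ne1$, the density of states is absolutely continuous [14]. We denote its density by $\rho(E)$.

Put $P=[\Delta-2(-1)^L]/2\lambda^L$. By (F1), $P-x$ has only real roots for $x\in[-1,1]$. Hence $B=P^{-1}([-1,1])$ consists of $L$ bands, on each of which $P$ is monotone. The ring levels $E_1<\dots<E_L$ are the simple roots of $P=\cos\chi$, and

$$f_n\equiv\frac{\partial E_n}{\partial\theta}=-\frac{L\sin\chi}{P'(E_n)},\qquad |f_n|\le2\lambda .\tag{3}$$

The bound follows from the Hellmann–Feynman theorem. The force $f_n$ measures the energy cost of sliding the potential under the state. It turns out to be the only property of the state, apart from its energy, that even harmonics detect.

**Theorem 1 (single eigenstate).** *There is an entire function $\beta(E)$, independent of $\theta$ and given by Eq. (7), such that every normalizable eigenstate $\psi$ of the infinite chain satisfies*

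$$\langle\psi|\hat O|\psi\rangle=\beta(E)\,f,\qquad f=\langle\psi|\partial_\theta H|\psi\rangle .\tag{4}$$

*On a ring, Eq. (4) holds with an error at most $C^L/L!$, with $\beta$ replaced by its value $\beta_L$ at $\alpha=2\pi p/L$. Moreover, $\beta_L\to\beta$ locally uniformly.*

*Proof.* Treat $u,v$ as abstract generators with $uv=e^{i\alpha}vu$. Give $u^mv^n$ the degree $|m|+|n|$, and let $\|X\|_1$ be the sum of the moduli of the coefficients of $X$. In the Dyson series

$$O_A(t)=\sum_{r\ge0}i^r\int_{0<t_r<\dots<t_1<t}[H(t_r),\dots[H(t_1),J(t)]\dots],\tag{5}$$

the $r$th term has degree at most $r+1$ and norm at most $2(2Rt)^r/r!$. The inversion $(u,v)\mapsto(u^{-1},v^{-1})$ fixes $H$ and sends $O_A$ to $-O_{-A}$, term by term. Every term of $\hat O$ is therefore odd under inversion.

As a formal series in $v^{-1}$, the two-sided inverse of $z-H$ is

$$G(z)=-(\lambda v)^{-1}\sum_{j\ge0}\big[(z+u+u^{-1}-\lambda v^{-1})(\lambda v)^{-1}\big]^j.\tag{6}$$

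Let $\tau$ be the cyclic trace that extracts the coefficient of $u^0v^0$, and define

$$\ell_z(X)=i\,\tau(XG(z)),\qquad \beta(E)=\ell_E(\hat O).\tag{7}$$

Only terms with $j<n$ contribute to $\ell_z(u^mv^n)$. It is thus a polynomial in $z$, bounded by $b^{|n|}$ with $b=(|z|+2+\lambda)/\lambda$. The series for $\beta$ converges locally uniformly, so $\beta$ is entire in $E$ and continuous in $\alpha$ and $\lambda$. Directly from the definitions,

$$\ell_z(HX)=\ell_z(XH)=z\ell_z(X)-i\tau(X),\qquad \ell_z(u^{\pm1})=0,\qquad \ell_z(\partial_\theta H)=1 .$$

Now put $X_{mn}=e^{-imn\alpha/2}(u^mv^n-u^{-m}v^{-n})$ and

$$x_{mn}=\langle\psi|X_{mn}|\psi\rangle-f\,\ell_E(X_{mn}),$$

so that $x_{-m,-n}=-x_{mn}$. Since $\tau(X_{mn})=0$, both functionals turn left or right multiplication by $H$ into multiplication by $E$. With $c_n=\cos(n\alpha/2)$ and $s_n=\sin(n\alpha/2)$, the sum and difference of these two relations read

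$$\begin{aligned}\lambda c_m(x_{m,n+1}+x_{m,n-1})-c_n(x_{m+1,n}+x_{m-1,n})&=Ex_{mn},\\ \lambda s_m(x_{m,n+1}-x_{m,n-1})+s_n(x_{m+1,n}-x_{m-1,n})&=0.\end{aligned}\tag{8}$$

We have $x_{00}=0$, and $x_{01}=0$ by the definition of $f$. Also $x_{10}=0$, because $\psi$ is nondegenerate and hence real up to a phase.

Suppose that $x$ vanishes up to degree $d$ and that $s_d\ne0$.

- If $d=1$, the second equation at $(1,0)$ and $(0,1)$ gives $x_{11}=x_{1,-1}=x_{-1,1}$. These vanish by oddness.
- If $d\ge2$, Eqs. (8) at an off-axis point of degree $d$ form a homogeneous system for its two neighbours of degree $d+1$. The determinant is $\pm\lambda s_d$, so all off-axis values of degree $d+1$ vanish.
- In both cases, the first equation at $(d,0)$ and $(0,d)$ then gives $x_{d+1,0}=x_{0,d+1}=0$.

For irrational $\sigma$ the induction never stops, which proves Eq. (4). On a ring it reaches degree $L$, and the Dyson terms with $r\ge L$ give the stated error. ∎

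The static recurrences (8), and polynomial solutions of them, are due to Riedel [15], who also bounded the dimension of their space of bounded solutions. The application to the driven current is what we add here.

The function $\beta$ does not vanish identically. To see this, consider $\beta(E,t)=\ell_E(O^+(t))$ at short times. Since $\ell_E$ annihilates commutators with $H$, the outermost $H(t')$ in Eq. (5) may be replaced by $\sum_{m=\pm1}(1-e^{imA(t')})u^m$. By Eq. (6), $\ell_E(v^nu^m)$ is zero for $n\le0$. It equals $-i\delta_{m0}/\lambda$ for $n=1$, and $-iE\delta_{m0}/\lambda^2$ for $n=2$ and even $m$.

Orders $r=0,1$ therefore vanish. The integrand at order 2 is proportional to $\sin A(t)-\sin[A(t)-A(t')]$, which is odd in $A$ and drops out. At order 3, terms with a single $v$ contain only odd powers of $u$ and vanish. For the remaining term we use

$$[u^{-m},[v,[v,u^m]]]=8im\sin^2(\alpha/2)\sin\alpha\;v^2,\qquad m=\pm1,$$

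and obtain

$$\beta(E,t)=8E\sin^2\frac\alpha2\,\sin\alpha\int_0^t(t-t')^2\big\{\cos[A(t)-A(t')]-\cos A(t)\big\}dt'+O\big(t^4\max_{[0,t]}A^2\big).\tag{9}$$

The remainder carries $A^2$ because each higher term is even in $A$ and vanishes at $A=0$.

If the pulse starts as $A\sim t^k$, as the sine-squared pulse of Ref. [6] does, then $\beta(E,t)$ starts as a nonzero multiple of $Et^{2k+3}$. For $E\neq0$ its windowed Fourier transform is a nonzero entire function of $\Omega$. Thus, at any given $\lambda$, **$\beta\not\equiv0$ for all $\Omega$ outside a discrete set.**

We turn to many electrons, beginning with the filled valence band of Ref. [6].

**Theorem 2 (filled band).** *Fill all levels of an open chain below an energy $\mu$ that lies outside $\Sigma$ at $\lambda=1$. For $\lambda$ near 1, the current per site converges as $L\to\infty$. The limit is odd in $A$ and real-analytic in $\lambda$, including at $\lambda=1$.*

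*Proof.* For polynomials in $u^{\pm1},v^{\pm1}$, the trace per site tends to $\tau$, by equidistribution of $\alpha j$. The series (5) converges in norm, uniformly in $L$. The step function at $\mu$ can be approximated by polynomials in mean with respect to the density of states, which has no mass near $\mu$.

The limit is therefore $\tau[\Pi\,O_A(t)]$, where $\Pi$ is the spectral projector of the infinite chain below $\mu$. The projector is a contour integral of the resolvent, so it is analytic near $\lambda=1$. The operator $O_A$ is entire in $\lambda$. Finally, inversion preserves $\tau$ and $\Pi$ and sends $O_A$ to $-O_{-A}$. ∎

This covers the whole spectrum, including the weight that a short pulse spreads to even multiples of the carrier. At a fixed pulse, the rise found in Ref. [6] can be a steep crossover, but it cannot sharpen into a singularity of the bulk response.

A singularity does appear when the Fermi level lies in the spectrum. Let $\mathcal J_N$ be the even amplitude of the $N$-electron ground state of a ring, and let $N(\mu)$ count the levels below $\mu$. Define

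$$\kappa_N=\begin{cases}\chi/\pi-1,&L-N\text{ even},\\ \chi/\pi,&L-N\text{ odd}.\end{cases}$$

**Theorem 3 (ground state).** *The amplitudes $\mathcal J_N$ are bounded uniformly in $N$ and $L$, and the following hold.*

*(a) For $\lambda<1$, $\max_N|\mathcal J_N|\le C\lambda^{L/2}$.*

*(b) For any $\lambda$ and any $\mu\notin\Sigma$, $|\mathcal J_{N(\mu)}|\le Ce^{-cL}$.*

*(c) For $\lambda>1$,*

$$\mathcal J_{N(\mu)}-\kappa_{N(\mu)}\frac{\beta(\mu)}{\pi\rho(\mu)}\longrightarrow0\tag{10}$$

*in Lebesgue measure on $\mu\in\Sigma$.*

The parity effect and sawtooth in Eq. (10) are Aubry duals of those familiar from persistent currents [16]. Here they must be established on a Cantor spectrum.

*Proof.* By Theorem 1 we may replace $\mathcal J_N$ by $\sum_{n\le N}\beta_L(E_n)f_n$, with a superexponentially small error.

*Uniform bound.* Let $S_N=\sum_{n\le N}f_n$ and $S(x)=S_{N(x)}$. By Eq. (3) and the residue theorem, $\sum_nf_nE_n^j=0$ for $0\le j\le L-2$. So $S$ is supported on $[E_1,E_L]$ and is orthogonal to all polynomials of degree at most $L-3$. It must then change sign at least $L-2$ times.

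Since $S$ has only $L-1$ steps, the $S_N$ alternate in sign, and $|S_N|\le|f_N|$. Summation by parts gives

$$|\mathcal J_N|\le C\Big(|f_N|+\int|S|\,dx\Big)\le C'\max_n|f_n|,\tag{11}$$

which is bounded by Eq. (3).

*Part (a).* The estimate here is of the type used in Ref. [10]. Along the path $\theta=\varphi/L$, $k=\pi+\varphi/L$, the levels solve $\Delta(E)=D\cos\varphi$ with $D=2+2\lambda^L$. The Hellmann–Feynman theorem gives $|dE/d\varphi|\le R/L$, so

$$|\Delta'(E)|\ge(L/R)\sqrt{D^2-\Delta(E)^2}$$

whenever $|\Delta(E)|<D$. At $E_n$ we have $\Delta=2(-1)^L+2\lambda^L\cos\chi$, and hence $D^2-\Delta^2\ge4\lambda^L\sin^2\chi$. Equation (3) gives $|f_n|\le R\lambda^{L/2}$, and Eq. (11) gives (a).

*Part (b).* The $\chi$-averaged level density is $\rho_L=|P'|/(\pi L\sqrt{1-P^2})$ on $B$. It has unit mass, and $\rho_L\ge1/2\pi\lambda$ on $B$ by Eq. (3). Define

$$m_L(z)=\int\frac{\rho_L(x)\,dx}{x-z},\qquad \Gamma_L=\frac1L\ln\big(P+\sqrt{P^2-1}\big).$$

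The standard relations for a periodic spectrum are $P=\cosh L\Gamma_L$ and $\Gamma_L'=-m_L$. The function $\operatorname{Re}\Gamma_L$ vanishes on $B$, and is positive and harmonic elsewhere. By residues,

$$\mathcal J_{N(\mu)}=-\frac{L\sin\chi}{2\pi i}\oint\frac{\beta_L(z)\,dz}{P(z)-\cos\chi},\qquad |P-\cos\chi|\ge\cosh(L\operatorname{Re}\Gamma_L)-1,\tag{12}$$

where the contour is the rectangle with corners $\mu\pm i$ and $-R-1\pm i$.

Integrating $\partial_y\operatorname{Re}\Gamma_L(x+iy)=\operatorname{Im}m_L$ from $y=0$ to $1$ shows that $\operatorname{Re}\Gamma_L\ge c$ on the horizontal sides. By (F2) and Harnack's inequality, such a bound holds for large $L$ on every side that avoids $\Sigma$. This proves (b). For $\mu\in\Sigma$, it shows that only the side through $\mu$ matters.

*Part (c).* For $\lambda>1$, the set $B$ lies between the two sets in (F2). Together with (F3), this shows that the symmetric difference of $B$ and $\Sigma$ has vanishing measure as $L\to\infty$.

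The moments of $\rho_L$ of order $r<L$ are $\tau(H^r)$, evaluated at $\alpha=2\pi p/L$. Hence $m_L\to m=\int\rho(x)\,dx/(x-z)$ off $\Sigma$. We strengthen this convergence using boundary arguments, a standard device for reflectionless operators [17].

Let $\xi_L,\xi\in[0,\pi]$ be the arguments of $m_L(x+i0)$ and $m(x+i0)$. They agree outside $[-R,R]$, and

$$\ln\frac{m_L(z)}{m(z)}=\frac1\pi\int\frac{\xi_L(x)-\xi(x)}{x-z}\,dx .$$

Thus $\xi_L-\xi\to0$ weakly. Off $\Sigma$ the convergence is pointwise almost everywhere, since $m$ is real and has at most one zero in each gap. On $\Sigma$, $\xi_L\to\pi/2$ in measure, since $\xi_L=\pi/2$ on $B$. It follows that $\xi=\pi/2$ almost everywhere on $\Sigma$, and that $\xi_L-\xi\to0$ in $L^2$.

The maximal theorem for the Hardy space $H^2$ now gives

$$\sup_{y>0}\Big|\ln\frac{m_L(x+iy)}{m(x+iy)}\Big|\to0\quad\text{in }L^2(dx).\tag{13}$$

Boundary values of $m$ are finite and nonzero almost everywhere. So $m(\mu+i0)=i\pi\rho(\mu)$, with $0<\rho<\infty$, for almost every $\mu\in\Sigma$. In particular $\rho_L\to\rho$ in measure on $\Sigma$. Both densities have unit mass by (F4), so $\rho_L\to\rho$ in $L^1$ as well.

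To prove convergence in measure, it suffices to work along a subsequence of any given subsequence. We may thus assume that, for almost every $\mu\in\Sigma$, Eq. (13) holds pointwise and $\mu\in B$ for large $L$.

Write $L\Gamma_L(\mu+i0)=i\varphi_L$, so that $P(\mu)=\cos\varphi_L$. Discard the $\mu\in B$ with $|\cos\varphi_L-\cos\chi|<\delta$. They have $\rho_L$-mass $O(\delta)$, and hence Lebesgue measure $O(\delta)$. For the others, put $y=s/\pi\rho(\mu)L$ and integrate $\Gamma_L'=-m_L$. For $0\le y\le1$ and large $L$,

$$L\Gamma_L(\mu+iy)=i\varphi_L+s+o(1),\qquad L\operatorname{Re}\Gamma_L\ge\min(s/2,\,cL).$$

The first relation is locally uniform in $s$, and $c$ may depend on $\mu$. The lower half of the contour follows from $P(\bar z)=\overline{P(z)}$. Dominated convergence in Eq. (12) gives

$$\mathcal J_{N(\mu)}=-\frac{\beta(\mu)}{\pi\rho(\mu)}\,\frac{\sin\chi}{2\pi}\int_{-\infty}^{\infty}\frac{ds}{\cosh(s+i\varphi_L)-\cos\chi}+o(1).$$

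We can shift $\varphi_L$ to $0$ or $\pi$ without crossing a pole. The integral equals $2(\pi-\chi)/\sin\chi$ if $P(\mu)>\cos\chi$, and $-2\chi/\sin\chi$ otherwise. The first case occurs exactly when $L-N(\mu)$ is even. Letting $\delta\to0$ proves Eq. (10). ∎

Averaging over the electron number turns this law into an order parameter. Define

$$Q_r=\lim_{L\to\infty}\frac1L\sum_{N=1}^L|\mathcal J_N|^r,\qquad r\ge1,$$

so that $Q_1$ is the mean even amplitude and $Q_2$ the mean even intensity.

**Theorem 4 (order parameter).** *For $\lambda\le1$, $Q_r=0$. For $\lambda>1$,*

$$Q_r=\frac{(\chi/\pi)^r+(1-\chi/\pi)^r}{2}\int_\Sigma\Big|\frac{\beta}{\pi\rho}\Big|^r\rho\,dE,\qquad\text{so that}\qquad Q_1=\frac1{2\pi}\int_\Sigma|\beta(E)|\,dE .\tag{14}$$

*These are positive whenever $\beta\not\equiv0$. As $\lambda\downarrow1$,*

$$Q_1=\frac2\pi(\lambda-1)\Big[\int|\beta_c|\,d\eta+o(1)\Big].\tag{15}$$

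*Here $\beta_c$ is $\beta$ at $\lambda=1$. The measure $\eta$ is the spectral measure, at the first site, of the half-line matrix with zero diagonal and hoppings $2\sin(\pi\sigma j)$, $j\ge1$. The slope is positive whenever $\beta_c\not\equiv0$.*

*Proof.* For $\lambda<1$, use Theorem 3(a).

For $\lambda=1$, we have $|\Sigma|=0$ and $|B|\to0$. Equation (12) with $\beta_L$ replaced by 1 shows that $S(x)\to0$ off $\Sigma$. Hence $\int|S|\,dx\to0$ by dominated convergence.

Since $P'$ has only real zeros, $\ln|P'|$ is concave on each band. On one side of $E_n$, therefore, $|P'|\le|P'(E_n)|$ up to the band edge. The $n$th band thus has length at least $(1-|\cos\chi|)/|P'(E_n)|$ (compare Ref. [11]). This gives $L^{-1}\sum_n|f_n|\le C|B|\to0$, and Eq. (11) yields $Q_r=0$.

For $\lambda>1$, the interval $(E_N,E_{N+1})$ has $\rho_L$-mass $2(1-|\kappa_N|)/L$. Therefore

$$\frac1L\sum_N|\mathcal J_N|^r=\int\frac{|\mathcal J_{N(\mu)}|^r\,\rho_L(\mu)\,d\mu}{2(1-|\kappa_{N(\mu)}|)}+O(1/L).$$

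The amplitudes are bounded, $\rho\ge1/2\pi\lambda$ almost everywhere on $\Sigma$, and $\rho_L\to\rho$ in $L^1$. So we may substitute Eq. (10) in the integral.

The measure $|\kappa|^r\rho_L\,d\mu/[2(1-|\kappa|)]$ gives mass $|\kappa_N|^r/L$ to the $N$th interval. It converges weakly to $\rho\,d\mu$ times the average of the two values of $|\kappa|^r$. Its density is bounded by $C\rho_L$ and is thus uniformly integrable, so the convergence extends to bounded measurable test functions. This proves Eq. (14). Positivity follows because $|\Sigma|>0$, while a nonzero entire function has finitely many zeros in $\Sigma$.

For Eq. (15) we use a theorem of Gorodetski and Kleptsyn [18]. Normalized Lebesgue measure on $\Sigma$ extends to a family of probability measures that is weakly continuous in $(\sigma,\lambda)$, including rational $\sigma$ and $\lambda=1$. At $(p/L,1)$, this measure has weights $L/|\Delta'(x)|$ at the zeros $x$ of $\Delta$.

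For odd $L$ and $\lambda=1$, $\Delta$ is the characteristic polynomial of the $L\times L$ matrix with zero diagonal and hoppings $a_j=2|\sin(\pi pj/L)|$ [19]. This matrix is mirror symmetric, and $\prod_{j=1}^{L-1}a_j=L$. The corner element of its resolvent is $L/\Delta(z)$, so its normalized eigenvectors satisfy

$$|\phi(1)|^2=|\phi(1)\phi(L)|=L/|\Delta'(x)|.$$

The weights are therefore those of the spectral measure at the first site. Letting $p/L\to\sigma$ through odd $L$ identifies the critical measure as $\eta$; the signs of the hoppings do not affect it.

Equation (15) now follows from Eq. (14), (F3) and the continuity of $\beta$ in $\lambda$. No hopping vanishes for irrational $\sigma$, so $\eta$ has infinite support. A nonzero entire function cannot vanish on all of that support, and the slope is positive. ∎

In conclusion, the even-in-field emission of an AA eigenstate measures its pinning force. On partially filled rings it provides an order parameter that vanishes for $V\le2t_0$, is given by Eq. (14) beyond that point, and has critical exponent 1. This replaces the numerical signature of Ref. [6] by an exact law, valid at any field strength, and shows that a sharp signature requires moving the Fermi level out of the gap.

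The effect is mesoscopic: the even amplitude is of order one per ring and does not grow with $L$. The results concern independent electrons at zero temperature, with $L\to\infty$ taken at a fixed pulse. Interactions, dephasing and infinitely long pulses are not treated.

---

[1] P. W. Anderson, Phys. Rev. **109**, 1492 (1958).

[2] S. Aubry and G. André, Ann. Israel Phys. Soc. **3**, 133 (1980).

[3] S. Jitomirskaya, Ann. Math. **150**, 1159 (1999).

[4] G. Roati *et al.*, Nature **453**, 895 (2008).

[5] R. E. F. Silva *et al.*, Sci. Rep. **6**, 32653 (2016).

[6] A. Pattanayak, Á. Jiménez-Galán, M. Ivanov, and G. Dixit, arXiv:2101.08536.

[7] M. Dziurawiec *et al.*, arXiv:2310.02757.

[8] H. K. Avetissian, B. R. Avchyan, A. Brown, and G. F. Mkrtchian, arXiv:2509.06647.

[9] W. G. Chambers, Phys. Rev. **140**, A135 (1965).

[10] J. Avron, P. H. M. van Mouche, and B. Simon, Commun. Math. Phys. **132**, 103 (1990).

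[11] Y. Last, Commun. Math. Phys. **164**, 421 (1994).

[12] S. Jitomirskaya and I. Krasovsky, Math. Res. Lett. **9**, 413 (2002).

[13] A. Avila and R. Krikorian, Ann. Math. **164**, 911 (2006).

[14] A. Avila and D. Damanik, Invent. Math. **172**, 439 (2008).

[15] N. Riedel, Proc. London Math. Soc. **56**, 281 (1988); arXiv:math/0003205; arXiv:math/0504088.

[16] H.-F. Cheung, Y. Gefen, E. K. Riedel, and W.-H. Shih, Phys. Rev. B **37**, 6050 (1988); A. J. Leggett, in *Granular Nanoelectronics* (Plenum, 1991).

[17] C. Remling, Ann. Math. **174**, 125 (2011).

[18] A. Gorodetski and V. Kleptsyn, arXiv:2604.23852.

[19] I. V. Krasovsky, *On the discriminant of Harper's equation*, arXiv:math-ph/9909021.
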